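\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{olmos}{Rank rigidity theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Maximum likelihood characterization of Lie group families}
\author{Claude}
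\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gauss recovered the normal law from its maximum likelihood estimator (MLE). Duerinckx, Ley and Swan showed that, in a one-parameter group family with invertible score, the MLE determines the likelihood up to a power. We treat families generated by an arbitrary connected Lie group, for likelihoods that are merely continuous. Two such families have the same MLE if and only if their scores differ by an invariant matrix that is diagonalizable with positive eigenvalues. We show that this can happen in only two ways: factors of the likelihood that depend on separate parameters are raised to separate powers, and an exponential family factor is deformed. For compact groups we obtain the complete list. An indecomposable family is determined by its MLE up to a power, unless it is an exponential family attached to one of Cartan's irreducible symmetric spaces, as happens in principal component analysis. Applications include multivariate location, location--scale and scatter families, mixtures, and a new characterization of the Bingham distribution.
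\end{abstract}

\section{Introduction}

A characterization theorem identifies the probability laws that have a given property. In an \emph{MLE characterization}, the property is that the maximum likelihood estimator is a prescribed function of the sample. Behind all such theorems lies one question: how much of a statistical model can be recovered from its MLE? We study this question for models generated by a connected Lie group.

\subsection{Earlier work on MLE characterizations}

Gauss \cite{Gauss} proved that the sample mean is the MLE of location only for normal laws. Teicher \cite{Teicher} weakened the regularity assumptions and treated scale parameters, and Azzalini and Genton \cite{AG} showed that one sample size suffices. Multivariate versions for the normal law appear in Marshall and Olkin \cite{MO} and in \cite{AG}. In another direction, Poincar\'e \cite{Poincare}, Campbell \cite{Campbell} and Bondesson \cite{Bondesson} showed that an MLE given by sample averages leads to exponential families.

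For curved parameter spaces, the subject begins with von Mises \cite{vM} on the circle. Bingham and Mardia \cite{BM} and Duerinckx and Ley \cite{DL} treated rotationally symmetric laws on spheres, and Fan and Fang \cite{FF} considered the principal subspace as an MLE.

The closest work to ours is that of Duerinckx, Ley and Swan \cite{DLS}; see also the survey \cite{Ley}. They consider one-parameter group families with continuously differentiable densities and an invertible score. They prove that the MLE determines the score up to a positive constant, and they compute the minimal necessary sample size (MNSS). Their concluding section asks about scores that are not invertible or not smooth, about several parameters (multivariate location, scatter, joint location and scale), and about mixtures.

A related literature asks which loss functions have a given minimizer. Under smoothness and richness assumptions, Osband's principle \cite{Osband,FZ16} says that the gradients of two such losses differ by a matrix depending on the parameter. Fissler and Ziegel \cite{FZ19} study equivariant losses for particular functionals and observe that uniqueness can fail in higher dimensions. Navas \cite{Navas} obtains uniqueness from curvature for the Fr\'echet mean on the simplex. To our knowledge, no classification is available for general group families.

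\subsection{Three ways of sharing an MLE}

The first way is to raise the likelihood to a positive power, which we call \emph{tempering}. This is the equivalence found in \cite{DLS}.

The second needs several parameters. A likelihood $f_1(x;\theta_1)f_2(x;\theta_2)$ has the same maximizers as $f_1^{\lambda_1}f_2^{\lambda_2}$ for any $\lambda_1,\lambda_2>0$.

The third is of a different kind. Consider the Bingham density, proportional to $\exp(x'RaR'x)$ on the unit sphere of $\R^d$, where $a$ is a known diagonal matrix and $R$ an unknown rotation. The MLE of $R$ consists of the eigenvectors of $\sum_ix_ix_i'$. It depends on $a$ only through the ordering of its entries. For $d\ge3$, tempering does not account for this freedom.

\subsection{Purpose of the paper}

We prove three main results.
\begin{enumerate}
\item[(i)] Two group families have the same MLE if and only if their scores, taken in a weak sense, differ by an invariant matrix that is diagonalizable with positive eigenvalues (Theorem \ref{thm:score}). Neither differentiability nor unimodality is assumed.
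\item[(ii)] Two such families always differ by separate tempering of factors, together with a change in a factor that is an exponential family of finite order (Theorem \ref{thm:structure}). Thus exponential families are forced, although nothing is assumed about the form of the estimator.
\item[(iii)] For compact groups, the three ways above are the only ones, once symmetric matrices are replaced by an arbitrary irreducible symmetric space (Theorem \ref{thm:compact}).
\end{enumerate}
The necessity in (i) is a form of Osband's principle, which the group action allows us to prove without smoothness. The sufficiency is a global statement, since functions with the same critical points need not have the same maximizers. Part (iii) uses a theorem of Olmos \cite{Olmos} on homogeneous submanifolds.

\subsection{Outline of the paper}

Section \ref{sec:not} fixes the framework, and Section \ref{sec:chains} introduces the chains on which the global arguments rest. The three theorems are proved in Sections \ref{sec:score}, \ref{sec:general} and \ref{sec:compact}. Section \ref{sec:ex} treats particular families, and Section \ref{sec:disc} lists what remains open.

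\section{Notations, assumptions and equivalence classes}\label{sec:not}

Let $G$ be a connected Lie group, with Lie algebra $\mathfrak g$, acting on a sample space $\X$. The parameter space is $\Theta=G/K$, where $K$ is a closed subgroup. We write $o=eK$ and $k=\dim\Theta\ge1$. A \emph{group family} is a function $f:\X\times\Theta\to(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(A1)] $f(x;\theta)$ is continuous in $\theta$, and for every $\gamma\in G$ and $x\in\X$ the ratio $f(\gamma x;\gamma\theta)/f(x;\theta)$ does not depend on $\theta$.
\item[(A2)] The functions $f(x;\cdot)$, $x\in\X$, separate the points of $\Theta$.
\end{enumerate}
In the usual examples the ratio in (A1) is a Jacobian, and (A2) follows from identifiability.

Put $\ell_x=-\log f(x;\cdot)$, and $\ell_\bx=\sum_i\ell_{x_i}$ for a sample $\bx=(x_1,\dots,x_n)$. By (A1), $\ell_{\gamma\bx}$ and $\ell_\bx\circ\gamma^{-1}$ differ by a constant. An MLE is any global minimizer of $\ell_\bx$. A continuous real function on $\Theta$ is \emph{proper} if its sublevel sets are compact. A sample is proper if $\ell_\bx$ is, that is, if its likelihood vanishes at infinity. Of the target family $f$ we also require:
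\begin{enumerate}
\item[(A3)] For every $x\in\X$ there is a sample $\bz$ such that $\bz$ and $(\bz,x)$ are both proper.
\end{enumerate}
This is automatic when $\Theta$ is compact. A competing family $g$ need only satisfy (A1) and (A2), and we write $\tilde\ell_x$, $\tilde\ell_\bx$ for its negative log-likelihoods.

We say that $f$ and $g$ \emph{have the same MLE} if their sets of MLEs agree for every sample. Our aim is to describe the resulting equivalence classes. A factor depending on $x$ alone never affects the MLE, so we impose no normalization and write $g\simeq f$ when $g(x;\theta)=c(x)f(x;\theta)$.

The group supplies the smoothness that we have not assumed. For a continuous $u$ on $\Theta$ and $h\in C_c^\infty(G)$, set
\[
(h*u)(\theta)=\int_Gh(\gamma)\,u(\gamma^{-1}\theta)\,\dd\gamma ,
\]
where $\dd\gamma$ is left Haar measure. This function is smooth, and its translates have the same form. If $(h_n)$ is an approximate identity, then $h_n*u\to u$ locally uniformly.

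Let $\V$ be the span of the constants and the functions $h*\ell_x$. Let $\C$ be the convex cone of all functions
\begin{equation}\label{eq:cone}
u=\text{const}+\sum_{j=1}^Jh_j*\ell_{\bz_j},\qquad J\ge1,\quad h_j\ge0,\quad h_j\not\equiv0,\quad \bz_j\text{ proper}.
\end{equation}
These functions are smooth and proper. By (A3) they span $\V$, which separates points by (A2). The following lemma therefore applies to $\C$.

\begin{lemma}\label{lem:ustar}
Consider a $G$-invariant convex cone of proper $C^2$ functions on $\Theta$ that separates points and is stable under addition of constants. It contains a function $u_*$ whose only minimizer is $o$ and whose Hessian at $o$ is positive definite. Moreover, every covector at $o$ equals $\dd u(o)$ for some $u$ in the cone.
\end{lemma}

\begin{proof}
The common kernel of the differentials is an invariant, hence smooth, subbundle of $T\Theta$. All functions in the cone are constant along curves tangent to it, so it is zero.

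Take $u_0$ in the cone with $\min u_0=0$, and let $B=\{u_0\le1\}$. By compactness there are nonnegative $u_1,\dots,u_m$ in the cone such that $F=(u_1,\dots,u_m)$ is injective and immersive on $B$. For small $\varepsilon>0$, let $\theta_*$ minimize $u_0+\varepsilon\sum_{j\ge1}u_j-\varepsilon^2|F|^2$ over $B$, and put
\[
u_*=u_0+\sum_{j\ge1}\bigl(\varepsilon-2\varepsilon^2u_j(\theta_*)\bigr)u_j .
\]
The coefficients are positive, so $u_*$ is in the cone. On $B$ we have
\[
u_*(\theta)-u_*(\theta_*)\ge\varepsilon^2|F(\theta)-F(\theta_*)|^2 .
\]
Also $u_*(\theta_*)=O(\varepsilon)$, whereas $u_*\ge1$ outside $\{u_0<1\}$. Hence $\theta_*$ is interior to $B$ and is the unique, nondegenerate minimizer. A translation moves it to $o$.

By nondegeneracy, $\gamma\mapsto\dd(u_*\circ\gamma)(o)$ is a submersion at $e$. Its image contains a neighbourhood of $0$, and scaling gives the last assertion.
\end{proof}

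\section{Chains in the parameter space}\label{sec:chains}

A \emph{positive field} is a $G$-invariant field $A$ of endomorphisms of $T\Theta$ that is diagonalizable with positive eigenvalues. It is determined by one matrix $A_o$ commuting with $K$. Denote its distinct eigenvalues by $\lambda_1>\dots>\lambda_r>0$ and its eigenbundles by $E_1,\dots,E_r$. Let
\[
\U=\{u\in C^\infty(\Theta):\ \dd u\circ A\text{ is exact}\},
\]
and for $u\in\U$ let $\tilde u$ be a primitive of $\dd u\circ A$. Throughout this section we assume that $\V\subset\U$.

The function $\tilde u-\lambda_iu$ has differential $\dd u\circ(A-\lambda_i)$. By Lemma \ref{lem:ustar}, the common kernel of these differentials is exactly $E_i$. So $E_i$ is integrable, and its leaves are the components of the joint level sets of the functions $\tilde u-\lambda_iu$. In particular they are closed embedded submanifolds. The stabilizer $H_i$ of the leaf through $o$ is a closed subgroup containing $K$, and the leaves are the fibres of the projection $\kappa_i:\Theta\to G/H_i$.

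A \emph{chain} is a sequence $(\theta_0,\dots,\theta_r)$ with $\kappa_i(\theta_i)=\kappa_i(\theta_{i-1})$ for all $i$. It makes one move along each eigenbundle, in decreasing order of the eigenvalues. With $\lambda_{r+1}=0$, summation by parts gives, for every chain and every $u\in\U$,
\begin{equation}\label{eq:abel}
\tilde u(\theta_r)-\tilde u(\theta_0)=\sum_{i=1}^r\lambda_i\bigl(u(\theta_i)-u(\theta_{i-1})\bigr)=\sum_{i=1}^r(\lambda_i-\lambda_{i+1})\bigl(u(\theta_i)-u(\theta_0)\bigr).
\end{equation}

Let $Z$ be the set of chains with $\theta_0=o$. It is closed in $\Theta^{r+1}$ and is an iterated fibre bundle with connected fibres $H_i/K$. It is therefore a connected manifold of dimension $k$. Let $\Phi:Z\to\Theta$ send a chain to its endpoint $\theta_r$.

\begin{lemma}\label{lem:chain}
The map $\Phi$ is proper and onto. In particular, any point of $\Theta$ is joined to any other by a chain. Moreover, a closed $1$-form $\omega$ on $\Theta$ is exact as soon as $\Phi^*\omega$ is exact.
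\end{lemma}

\begin{example}
For $G=\Theta=\R^d$, a chain is the decomposition of a vector along the eigenspaces of $A_o$.
\end{example}

\begin{example}
For two generic Bingham families on the sphere of $\R^3$ with the same ordering, the $E_i$ are the rotations about the three principal axes. A chain is a decomposition of a rotation into Euler angles.
\end{example}

The construction is modelled on the cycles of Bott and Samelson \cite{BS} and on Lax's solution of the Riemann problem \cite{Lax}. The function $u_*$ plays the part of a convex entropy.

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Apply \eqref{eq:abel} to $u_*$ with $\theta_0=o$. All terms of the last sum are nonnegative. If $\theta_r$ stays in a compact set, each $u_*(\theta_i)$ is bounded, so $\Phi$ is proper. If $\theta_r=o$, each term vanishes, so $\Phi^{-1}(o)$ consists of the constant chain alone. At that chain, $\dd\Phi$ is the isomorphism $(Y_1,\dots,Y_r)\mapsto\sum_iY_i$, $Y_i\in E_i$.

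For a proper map to a connected manifold of the same dimension, the number of preimages of a regular value has constant parity. Here that parity is odd, so $\Phi$ is onto.

The same argument shows that any lift of $\Phi$ to a connected covering of $\Theta$ is onto. Since $\Phi^{-1}(o)$ is one point, such a covering has one sheet. Thus $\Phi$ is surjective on fundamental groups, which gives the last assertion.
\end{proof}

\section{MLE characterization through the score}\label{sec:score}

We say that
\begin{equation}\label{eq:score}
\dd\tilde\ell_x=\dd\ell_x\circ A\qquad\text{for all }x\in\X
\end{equation}
holds \emph{weakly} if $\dd(h*\tilde\ell_x)=\dd(h*\ell_x)\circ A$ for all $x$ and all $h\in C_c^\infty(G)$. For $C^1$ likelihoods and invariant $A$, this is equivalent to the pointwise identity.

\begin{theorem}\label{thm:score}
Let $f$ and $g$ be group families, with $f$ satisfying \textup{(A3)}. The following are equivalent.
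\begin{enumerate}
\item[\textup{(i)}] For infinitely many $n$, every sample of size $n$ that is proper for $f$ has at least one MLE common to $f$ and $g$.
\item[\textup{(ii)}] The families $f$ and $g$ have the same MLE.
\item[\textup{(iii)}] Equation \eqref{eq:score} holds weakly for some positive field $A$.
\end{enumerate}
In that case, for every sample $\bx$ with MLE $\hat\theta$ and every $\theta$,
\begin{equation}\label{eq:LR}
\lambda_r\bigl(\ell_\bx(\theta)-\ell_\bx(\hat\theta)\bigr)\le\tilde\ell_\bx(\theta)-\tilde\ell_\bx(\hat\theta)\le\lambda_1\bigl(\ell_\bx(\theta)-\ell_\bx(\hat\theta)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i). With each expression \eqref{eq:cone}, associate $\tilde u=\sum_jh_j*\tilde\ell_{\bz_j}$. The pairs $(u,\tilde u)$ form an invariant convex cone.

\emph{Step 1: if $u$ has a unique minimizer $\theta_*$, then $\theta_*$ minimizes $\tilde u$.}
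Drop the constant in \eqref{eq:cone} and rescale so that $\sum_j|\bz_j|\int h_j=1$, where $|\bz|$ is the size of $\bz$. By (A3) there are proper samples of two consecutive sizes $m$ and $m+1$. Concatenating them gives a proper sample of each size at least $m^2$, and we fix one of each size.

For large $n$ as in (i), choose $\lfloor(n-m^2)\int h_j\rfloor$ points $\gamma$ in the support of $h_j$, in such a way that their empirical law converges to the law with density $h_j/\int h_j$. Concatenate all the samples $\gamma\bz_j$, and complete the result to size $n$ with one of the fixed proper samples. Only finitely many of the latter are ever needed.

The resulting sample $\bx_n$ is proper. After subtracting constants, $n^{-1}\ell_{\bx_n}\to u$ and $n^{-1}\tilde\ell_{\bx_n}\to\tilde u$ locally uniformly. The first sequence is also bounded below by a fixed proper function
\[
\theta\mapsto c\min_{\gamma\in\operatorname{supp}h_1}\ell_{\bz_1}(\gamma^{-1}\theta)-C,\qquad c>0.
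\]
Hence common MLEs of the samples $\bx_n$ converge to $\theta_*$, and $\theta_*$ minimizes $\tilde u$.

\emph{Step 2: construction of $A$.}
Take a pair $(u_*,\tilde u_*)$ with $u_*$ as in Lemma \ref{lem:ustar}. If $\dd u(o)=0$, then $o$ is the unique minimizer of $u_*+\varepsilon u$ for small $\varepsilon\ge0$, because $u$ is bounded below. Step 1 then gives $\dd\tilde u(o)=0$.

Consider the convex cone of all pairs $(\dd u(o),\dd\tilde u(o))$. It projects onto $T_o^*\Theta$. If it contains $(\xi,\zeta)$ and $(\xi,\zeta')$, add to both an element $(-\xi,\zeta'')$; this gives $\zeta=-\zeta''=\zeta'$. So the cone is the graph of an additive and positively homogeneous map, that is, of a linear map $\xi\mapsto\xi\circ A_o$.

By invariance, $A_o$ commutes with $K$ and extends to an invariant field $A$ with $\dd\tilde u=\dd u\circ A$ everywhere. Taking differences and using (A3), we obtain \eqref{eq:score} weakly.

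\emph{Step 3: positivity.}
Differentiating at $o$ gives
\[
\Hess\tilde u_*(Y,Y')=\Hess u_*(Y,A_oY').
\]
The left side is symmetric and positive semidefinite. So $A_o$ is self-adjoint for the inner product $\Hess u_*$ and has nonnegative eigenvalues. If $A$ had a kernel, all $h*\tilde\ell_x$, hence all $\tilde\ell_x$, would be constant along curves tangent to it. This contradicts (A2) for $g$, and (iii) follows.

\emph{Step 4: \textup{(iii)} implies \textup{(ii)}.}
Under (iii) we have $\V\subset\U$, so Section \ref{sec:chains} applies. Passing to the limit along an approximate identity, we see that \eqref{eq:abel} holds for $(\ell_\bx,\tilde\ell_\bx)$.

Let $\hat\theta$ minimize $\ell_\bx$, and take a chain from $\hat\theta$ to $\theta$. All terms of the last sum in \eqref{eq:abel} are nonnegative. Keeping only the term $i=r$ gives the first inequality in \eqref{eq:LR}, so $\hat\theta$ minimizes $\tilde\ell_\bx$.

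Conversely, let $\hat\theta$ minimize $\tilde\ell_\bx$, and take a chain from $\theta_0=\theta$ to $\theta_r=\hat\theta$. With $b_i=\tilde\ell_\bx(\theta_i)-\tilde\ell_\bx(\hat\theta)\ge0$, we have
\[
\ell_\bx(\theta)-\ell_\bx(\hat\theta)=\sum_{i=1}^r\frac{b_{i-1}-b_i}{\lambda_i}=\frac{b_0}{\lambda_1}+\sum_{i=1}^{r-1}\Bigl(\frac1{\lambda_{i+1}}-\frac1{\lambda_i}\Bigr)b_i\ge\frac{b_0}{\lambda_1}.
\]
So $\hat\theta$ minimizes $\ell_\bx$, and the second inequality in \eqref{eq:LR} holds.
\end{proof}

\begin{remark}
The matrix $A_o$ determines $g$ up to $\simeq$, and it is symmetric for an inner product that depends only on $f$. An equivalence class therefore depends on at most $k(k+1)/2$ real parameters. Gaussian location families attain this bound.
\end{remark}

Finitely many sample sizes would not suffice in (i), since the MNSS can be infinite already for $k=1$ \cite{DLS}. For smooth compact models, one size is enough.

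\begin{proposition}\label{prop:finite}
Let $G$ be compact, and suppose that the $\ell_x$ are $C^2$, with first and second derivatives bounded uniformly in $x$. There is $n_0$, depending only on $f$, with the following property. If a group family $g$ is $C^1$ in $\theta$ and shares an MLE with $f$ for all samples of one size $n\ge n_0$, then $f$ and $g$ have the same MLE.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:ustar} to the cone generated by the $\ell_x$ and the constants, make the weights rational, and translate. This gives a sample $\bz$, of size $m$, whose unique MLE is $o$ and is nondegenerate. On a small ball $B$ about $0$ in $T_o^*\Theta$ there is a continuous map $\xi\mapsto\gamma_\xi$ with $\gamma_0=e$ and $\dd\ell_{\gamma_\xi\bz}(o)=\xi$. Put $\psi(\xi)=\dd\tilde\ell_{\gamma_\xi\bz}(o)$.

Write $n=Nm+j$ with $1\le j\le m$. Form the sample made of $j$ copies of $x$ and of $\gamma_{\xi_1}\bz,\dots,\gamma_{\xi_N}\bz$, with $\xi_i\in B$. For $B$ small and $N$ large, its negative log-likelihood divided by $N$ is $C^2$-close to $\ell_\bz$ up to a constant, uniformly in $x$. So $o$ is its unique MLE whenever $o$ is critical. Therefore
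\begin{equation}\label{eq:finite}
j\,\dd\ell_x(o)+\sum_i\xi_i=0\quad\Longrightarrow\quad j\,\dd\tilde\ell_x(o)+\sum_i\psi(\xi_i)=0 .
\end{equation}
For $\xi,\xi'\in\frac12B$, apply this to $(\xi,\xi',\zeta,\dots,\zeta)$ and to $(\xi+\xi',0,\zeta,\dots,\zeta)$, where $\zeta$ is chosen to satisfy the constraint. For large $N$ we have $\zeta\in B$, and we get $\psi(\xi)+\psi(\xi')=\psi(\xi+\xi')+\psi(0)$. By continuity, $\psi(\xi)=\psi(0)+\xi\circ A_o$ on $\frac12B$ for some matrix $A_o$.

Taking all $\xi_i$ equal in \eqref{eq:finite} now gives $\dd\tilde\ell_x(o)-\dd\ell_x(o)\circ A_o=-N\psi(0)/j$ for every $x$. Summing over $\bz$ shows that $\psi(0)=0$. Invariance and positivity follow as in Steps 2 and 3 above, with one of the samples in \eqref{eq:finite} in the role of $u_*$. Theorem \ref{thm:score} concludes.
\end{proof}

\section{MLE characterization for general group families}\label{sec:general}

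We now solve \eqref{eq:score}. By an \emph{exponential family} we mean one with $\log f(x;\theta)=c(x)+\langle t(x),\eta(\theta)\rangle$ for a finite-dimensional statistic $t$. Curved families are included.

\begin{theorem}\label{thm:structure}
Let $f$ satisfy \textup{(A3)}. A group family $g$ has the same MLE as $f$ if and only if
\begin{equation}\label{eq:structure}
\begin{aligned}
\log f(x;\theta)&=\sum_{i=1}^r\rho_i\bigl(x,\pi_i(\theta)\bigr)+\langle t(x),\eta(\theta)\rangle,\\
\log g(x;\theta)&=\sum_{i=1}^r\lambda_i\,\rho_i\bigl(x,\pi_i(\theta)\bigr)+\langle t(x),\tilde\eta(\theta)\rangle+c(x),
\end{aligned}
\end{equation}
where, for some positive field $A$ with eigenvalues $\lambda_1,\dots,\lambda_r$:
\begin{enumerate}
\item[\textup{(a)}] the $\pi_i:\Theta\to\Theta_i$ are equivariant maps onto homogeneous spaces, possibly single points, with $\dd\pi_i\circ A=\lambda_i\,\dd\pi_i$, and $\pi=(\pi_1,\dots,\pi_r)$ is a submersion;
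\item[\textup{(b)}] the $\rho_i$ are continuous in their second argument;
\item[\textup{(c)}] $t$ takes values in $\R^q$, and $\eta,\tilde\eta:\Theta\to\R^q$ are smooth with $\dd\tilde\eta=\dd\eta\circ A$.
\end{enumerate}
The integer $q$ can be bounded in terms of $k$ alone.
\end{theorem}

\begin{corollary}\label{cor:product}
Let $f$ satisfy \textup{(A3)}. Suppose that $G$ is abelian, or that $k\le2$, or that $f$ does not restrict to an exponential family on any nonconstant curve $s\mapsto\exp(sX)o$, $X\in\mathfrak g$. Then $g$ has the same MLE as $f$ if and only if there is an equivariant decomposition $\Theta=\Theta_1\times\dots\times\Theta_r$, $r\ge1$, for which
\[
f(x;\theta)=\prod_if_i(x;\theta_i),\qquad g(x;\theta)\simeq\prod_if_i(x;\theta_i)^{\lambda_i},\qquad\lambda_i>0.
\]
\end{corollary}

The proofs use the setting of Section \ref{sec:chains} and two lemmas. Let $E_i'=\bigoplus_{j\ne i}E_j$, let $D_i$ be the integrable distribution generated by $E_i'$, and put
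\[
D=D_1\cap\dots\cap D_r,\qquad\U_0=\{u\in\U:\ \dd u|_D=0\}.
\]
All these distributions are invariant, hence of constant rank. For the same reason, at most $k$ successive brackets are needed to generate $D_i$.

The annihilator of $D_i$ lies in the $\lambda_i$-eigenspace of the transpose of $A$, so these annihilators are linearly independent. By Frobenius' theorem, each point has a box neighbourhood with coordinates $(y_1,\dots,y_r,z)$, in which the block $y_i$ is a complete set of first integrals of $D_i$. We call them \emph{adapted coordinates}. They satisfy $\dd y_i\circ A=\lambda_i\,\dd y_i$, and the fields $\partial_z$ span $D$.

\begin{lemma}\label{lem:codim}
The codimension of $\U_0$ in $\U$ is finite, and bounded in terms of $k$.
\end{lemma}

\begin{proof}
Say that a tensor \emph{vanishes to order $m$} at a point if all its derivatives of order less than $m$ vanish there. Let $u\in\U$, let $O$ be an adapted box, and let $m>k$. We claim:
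\begin{quote}
If $\partial_zu$ vanishes to order $m$ at $\theta\in O$, then it vanishes to order $m-k$ along every path in $O$ that starts at $\theta$ and is tangent to a fixed $E_i$.
\end{quote}
Let $P$ be the Taylor polynomial of $u$ at $\theta$ of degree $m$. It does not involve $z$, so $\dd P\circ A=\sum_j\lambda_j\,\dd_{y_j}P$. Hence the $2$-form $\dd(\dd P\circ A)$ has polynomial coefficients of degree at most $m-2$. It also equals $-\dd(\dd(u-P)\circ A)$, which vanishes to order $m-1$ at $\theta$. It is therefore zero. Consequently, for $w=u-P$, the form $\dd w\circ A$ has a primitive $\tilde w$ on $O$.

The function $\tilde w-\lambda_iw$ is constant along $E_i$. In a foliation chart it depends only on the transverse coordinates, so the order of vanishing of its differential $\dd w\circ(A-\lambda_i)$ is constant along our path. That order is at least $m$ at $\theta$. Since $A-\lambda_i$ is invertible on $E_i'$, the function $Yw$ vanishes to order $m$ along the path for every section $Y$ of $E_i'$. Each bracket costs one order, so $Yw$ vanishes there to order $m-k$ for every section $Y$ of $D_i$. This applies to $\partial_zw=\partial_zu$ and proves the claim.

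By the inverse function theorem, successive short paths tangent to $E_1,\dots,E_r$ reach a whole neighbourhood of $\theta$. So if $\dd u|_D$ vanishes to order $rk+1$ at $\theta$, it vanishes near $\theta$. The set of such points is open and closed, and $\Theta$ is connected. Thus $\dd u|_D$ is determined by its jet of order $rk\le k^2$ at $o$.
\end{proof}

Let $G_i$ be the closed subgroup generated by $K$ and the $H_j$ with $j\ne i$. Let $\pi_i:\Theta\to\Theta_i=G/G_i$ be the projection. A smooth function factors through $\pi_i$ exactly when its differential vanishes on $E_i'$. Since $\dd\pi_i$ kills $E_i'$, it maps $E_i$ onto $T\Theta_i$, and property (a) of the theorem follows. Note also that $\dd\pi_i$ kills $D_i$, hence $D$.

\begin{lemma}\label{lem:split}
Every $u\in\U_0$ can be written $u=u(o)+\sum_iu_i\circ\pi_i$ with smooth $u_i$. For any chain starting at $o$,
\begin{equation}\label{eq:components}
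u_i\bigl(\pi_i(\theta_r)\bigr)=u(\theta_i)-u(\theta_{i-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega_i$ be the form equal to $\dd u$ on $E_i$ and to $0$ on $E_i'$. In adapted coordinates $u$ depends only on $y$, and $\omega_i=\dd_{y_i}u$. Closedness of $\sum_i\lambda_i\omega_i$ reads $(\lambda_i-\lambda_j)\partial_{y_i}\partial_{y_j}u=0$. Hence every $\omega_i$ is closed.

Let $p_j:Z\to\Theta$ send a chain to $\theta_j$. A closed form $\beta$ that vanishes on $E_j$ is a pullback under $\kappa_j$, because the fibres of $\kappa_j$ are connected. Thus $p_j^*\beta=p_{j-1}^*\beta$. Taking $\beta=\omega_i$ for $j\ne i$ gives $\Phi^*\omega_i=p_i^*\omega_i$ and $p_{i-1}^*\omega_i=0$. Taking $\beta=\dd u-\omega_i$ for $j=i$ then gives
\[
\Phi^*\omega_i=\dd(u\circ p_i-u\circ p_{i-1}).
\]
By Lemma \ref{lem:chain}, $\omega_i$ is exact. Its primitive vanishing at $o$ factors through $\pi_i$, and it satisfies \eqref{eq:components} because $Z$ is connected.
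\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
If \eqref{eq:structure} holds, then \eqref{eq:score} holds weakly, because smoothing preserves functions of $\pi_i$. Theorem \ref{thm:score} then applies.

Conversely, take $A$ from Theorem \ref{thm:score}. Let $\eta=(\eta_1,\dots,\eta_q)$ be a basis of a complement of $\U_0$ in $\U$. For $u\in\U$, let $T(u)\in\R^q$ be the vector for which $u-\langle T(u),\eta\rangle\in\U_0$. The functionals $u\mapsto u(\theta)-u(\theta')$, with $\theta,\theta'$ on one leaf of $D$, have common kernel $\U_0$. So $T$ is a finite linear combination of point evaluations.

Apply this to $u=h_n*\log f(x;\cdot)$ for an approximate identity $(h_n)$. The vectors $T(u)$ converge to some $t(x)$. The components of $u-\langle T(u),\eta\rangle$ given by Lemma \ref{lem:split} converge locally uniformly, by \eqref{eq:components} and because $\Phi$ is proper and onto. Absorbing the constant into $\rho_1$ gives the first line of \eqref{eq:structure}. By \eqref{eq:score}, $h_n*\log g(x;\cdot)$ equals $\sum_i\lambda_iu_i\circ\pi_i+\langle T(u),\tilde\eta\rangle$ up to a constant. The limit gives the second line.
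\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
Sufficiency is clear. For necessity we first show that $D=0$. If $G$ is abelian or $r\le2$, each $E_i'$ is integrable, so $D=\bigcap_iE_i'=0$. In general, if $D\ne0$, choose $X\in\mathfrak g$ with $0\ne X\cdot o\in D$. The curve $\exp(sX)o$ is tangent to $D$, so $\pi$ is constant on it, and \eqref{eq:structure} makes $f$ an exponential family there.

Thus $D=0$ in all three cases, so that $\U=\U_0$ and $q=0$. By (A2) the submersion $\pi$ is injective. It is a proper map, because the proper function $u_*$ is the pullback of a continuous function on $\prod_i\Theta_i$. Its image is therefore open and closed, and $\pi$ is a diffeomorphism.
\end{proof}

\section{MLE characterization for compact group families}\label{sec:compact}

In this section $G$ is compact. We call $f$ \emph{decomposable} if $\Theta=\Theta_1\times\Theta_2$ equivariantly, with factors of positive dimension, and $f(x;\theta)=f_1(x;\theta_1)f_2(x;\theta_2)$. Each $f_j$ is then a group family.

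To describe the exceptional families, we recall some standard facts about symmetric spaces \cite{Helgason}. Let $\fl\oplus\fp$ be a Cartan decomposition of a noncompact simple real Lie algebra. The connected compact group $L$ generated by $\operatorname{ad}\fl$ acts on the Euclidean space $\fp$ by the \emph{isotropy representation}, which is irreducible and is faithful on $\fl$. A maximal abelian subspace $\fa\subset\fp$ gives an irreducible root system and decompositions
\[
\fl=\fl_0\oplus\bigoplus_{\alpha>0}\fl_\alpha,\qquad\fp=\fa\oplus\bigoplus_{\alpha>0}\fp_\alpha .
\]
Here $[\fl_0,\fa]=0$, and there are isomorphisms $J:\fl_\alpha\to\fp_\alpha$ with $[X,c]=\alpha(c)JX$ for $c\in\fa$. The \emph{face} of $a\in\fa$ is the cone
\[
C(a)=\{b\in\fa:\ \operatorname{sign}\alpha(b)=\operatorname{sign}\alpha(a)\text{ for all roots }\alpha\}.
\]
It does not depend on the choice of $\fa\ni a$, and all its points have the same stabilizer in $L$.

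We call $f$ \emph{spectral} if, for some such $\fp$ and some $a\ne0$,
\[
f(x;\theta)\simeq\exp\langle t(x),\eta(\theta)\rangle ,
\]
where $t(\X)$ spans $\fp$ and $\eta$ is a diffeomorphism of $\Theta$ onto the orbit $L\cdot a$. We require that $\eta(o)=a$ and that $\eta$ be equivariant for some orthogonal representation of $G$ on $\fp$. For $b$ in the span of $C(a)$, define $\eta_b(\theta)=l\cdot b$ when $\eta(\theta)=l\cdot a$.

Traceless symmetric matrices, with $t(x)=xx'-I/d$, give the Bingham families. Rectangular matrices give the matrix von Mises--Fisher families with known singular values, whose MLE consists of singular vectors. Cartan's classification lists all other possibilities for $\fp$.

\begin{theorem}\label{thm:compact}
Let $G$ be compact, and let $f$ and $g$ be group families.
\begin{enumerate}
\item[\textup{(a)}] If $f=f_1f_2$ is decomposable, then $g$ has the same MLE as $f$ if and only if $g=g_1(x;\theta_1)g_2(x;\theta_2)$, where each $g_j$ has the same MLE as $f_j$.
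\item[\textup{(b)}] If $f$ is spectral, the group families with the same MLE are exactly the $g\simeq\exp\langle t(x),\eta_b(\theta)\rangle$ with $b\in C(a)$.
\item[\textup{(c)}] In every other case, $g$ has the same MLE as $f$ if and only if $g\simeq f^\lambda$ for some $\lambda>0$.
\end{enumerate}
\end{theorem}

By induction on $k$, this determines every equivalence class. The link with geometry comes from the next lemma. A normal vector field on a Euclidean submanifold is \emph{parallel} if its derivatives are tangent to the submanifold.

\begin{lemma}\label{lem:parallel}
Let $\eta$ be an equivariant embedding of $\Theta$ into an orthogonal representation of $G$. Let $A$ be an invariant field such that $\dd\eta\circ A$ is exact, and let $\tilde\eta$ be its primitive with mean zero. Then $\tilde\eta$ is a parallel normal field on $\eta(\Theta)$.
\end{lemma}

\begin{proof}
By uniqueness, $\tilde\eta$ is equivariant. Its derivatives are tangent by definition. For $X\in\mathfrak g$ we have $\langle X\eta,\tilde\eta\rangle=-\langle\eta,X\tilde\eta\rangle=0$, because $X\tilde\eta$ is tangent and $|\eta|$ is constant. The vectors $X\eta$ fill the tangent space, so $\tilde\eta$ is normal.
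\end{proof}

The following description is known \cite{HO}; we include a short proof.

\begin{lemma}\label{lem:orbit}
The parallel normal fields on $L\cdot a$ are the maps $l\cdot a\mapsto l\cdot b$ with $b$ in the span of $C(a)$. The differential of such a map at $a$ acts on $\fp_\alpha$, for $\alpha(a)\ne0$, as the scalar $\alpha(b)/\alpha(a)$.
\end{lemma}

\begin{proof}
The tangent space at $a$ is the sum of the $\fp_\alpha$ with $\alpha(a)\neq0$, and the normal space is the centralizer of $a$ in $\fp$. The relation $[X,c]=\alpha(c)JX$ shows that the stated maps have the stated differentials, so they are parallel normal fields.

Conversely, let $\nu$ be a parallel normal field and $b=\nu(a)$. Choose $\fa$ containing both $a$ and $b$. The orthogonal complement $\fm$ of the stabilizer $\fl_a$ is the sum of the $\fl_\alpha$ with $\alpha(a)\ne0$, so $[\fm,b]$ is tangent. For $X\in\fm$ and $l\in L$, the field $l\exp(sX)b$ is therefore parallel along the curve $l\exp(sX)a$. It follows that $\nu(l\cdot a)=l\cdot b$ for all $l$ in the group generated by $\exp\fm$.

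The subalgebra generated by $\fm$ is an ideal, since $[\fl_a,\fm]\subset\fm$. Its orthogonal complement is an ideal contained in $\fl_a$. That ideal annihilates the whole orbit, hence $\fp$, so it is zero. Thus $\nu$ is $L$-equivariant. In particular $\fl_a$ annihilates $b$, so every root vanishing at $a$ vanishes at $b$.
\end{proof}

A Euclidean submanifold is \emph{full} if it lies in no affine hyperplane. It is \emph{irreducible} if it is not a product of two submanifolds of positive dimension lying in orthogonal subspaces. For orbits, which are analytic, a local splitting is automatically global.

\begin{olmos}[Olmos \cite{Olmos}]
Let $M$ be a full irreducible orbit, of dimension at least $2$, of an orthogonal representation of a compact connected Lie group. If $M$ has a parallel normal field that is not a multiple of the position vector, then $M$ is an orbit of the isotropy representation of a simple symmetric space.
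\end{olmos}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
For each nontrivial real irreducible representation $\tau$ of $G$, let $V_\tau$ be the span of the $\tau$-isotypic components of the $\ell_x$. These components are convolutions with characters, so $V_\tau\subset\V$. Each $V_\tau$ is invariant and finite-dimensional. By the Peter--Weyl theorem, each $\ell_x$ minus its mean is a uniform limit of elements of $V=\bigoplus_\tau V_\tau$.

Let $W$ be a finite sum of spaces $V_\tau$, with the $L^2$ inner product. Define the equivariant map $\eta_W:\Theta\to W$ by $\langle u,\eta_W(\theta)\rangle=u(\theta)$. Its image $M_W$ is full, since $W$ contains no nonzero constant. As $W$ grows, the stabilizers of $\eta_W(o)$ decrease to $K$. A decreasing sequence of compact Lie groups is eventually constant, so there is $W_0$ such that $\eta_W$ is an embedding for all $W\supset W_0$.

We use twice the following fact. If $\Theta=\Theta_1\times\Theta_2$ equivariantly, no nontrivial $\tau$ occurs among the functions on both factors. Otherwise, matching orthonormal bases would give a nonconstant invariant function $\sum_je_j(\theta_1)e_j'(\theta_2)$ on $\Theta$.

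\emph{Proof of \textup{(a)}.}
Sufficiency is clear. For necessity take $A$ from Theorem \ref{thm:score}. Each $V_\tau$ consists of functions of $\theta_1$ alone or of $\theta_2$ alone, so $W_0=W_1\oplus W_2$, where $\eta_{W_j}$ embeds $\Theta_j$. The function $u=\frac12|\eta_{W_1}-\eta_{W_1}(o)|^2$ lies in $W_1+\R$ and is critical at $o$. Its Hessian there has kernel $T_o\Theta_2$. Since $\Hess u(Y,A_oY')=\Hess\tilde u(Y,Y')$ is symmetric, $A_o$ preserves this kernel. Likewise it preserves $T_o\Theta_1$.

By \eqref{eq:score}, each isotypic component of $\tilde\ell_x$ then depends on one factor only. Hence $g$ factorizes. The sets of MLEs are products of nonempty sets, so they agree factor by factor.

\emph{Proof of \textup{(b)}.}
Let $g$ have the same MLE as $f$. As $\ell_x$ is smooth, \eqref{eq:score} holds pointwise. As $t(\X)$ spans $\fp$, the form $\dd\eta\circ A$ is exact, and $g\simeq\exp\langle t,\tilde\eta\rangle$. By Lemmas \ref{lem:parallel} and \ref{lem:orbit}, $\tilde\eta=\eta_b$ for some $b$ in the span of $C(a)$. The eigenvalues $\alpha(b)/\alpha(a)$ of $A$ are positive, so $b\in C(a)$.

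Conversely, let $b\in C(a)$. The group $G$ acts on the parallel normal fields and preserves the spectra of their differentials. The numbers $\alpha(b)/\alpha(a)$ determine $b$, so only finitely many fields have a given spectrum. As $G$ is connected, $\eta_b$ is $G$-equivariant. By (A1) and fullness of the orbit, $t$ is equivariant too. Hence $\exp\langle t,\eta_b\rangle$ is a group family. It satisfies \eqref{eq:score} with a positive field, so it has the same MLE as $f$.

\emph{Proof of \textup{(c)}.}
Sufficiency is clear. Suppose that $g$ has the same MLE as $f$ and that $g\not\simeq f^\lambda$ for all $\lambda>0$. Then $A$ is not scalar, so $k\ge2$. We show that $f$ is decomposable or spectral. Let $W$ run through an increasing sequence of finite sums that starts at $W_0$ and exhausts $V$.

Suppose first that $M_W$ is a product $M_1\times M_2\subset W_1\oplus W_2$. For $X\in\mathfrak g$, let $X_{12}:W_2\to W_1$ be its off-diagonal block. For $m,m'\in M_2$, the vector $X_{12}(m-m')$ is tangent to $M_1$ at every point. It is also normal at a point where the corresponding linear function is maximal, so it is zero. By fullness $X_{12}=0$. Thus $W_1$ and $W_2$ are invariant, and $\Theta=M_1\times M_2$ equivariantly.

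By the fact above, each $V_\tau\subset W$ lies in $W_1$ or in $W_2$. The functions in $W_0\cap W_j$ separate the points of $M_j$. So the splitting of $\Theta$ is determined by a partition of the finitely many summands of $W_0$. If $M_W$ is a product for infinitely many terms of the sequence, one splitting occurs infinitely often. Every $V_\tau$ then consists of functions of one factor, and $f$ is decomposable.

Otherwise $M_W$ is eventually irreducible. By Lemma \ref{lem:parallel} it carries the parallel normal field $\tilde\eta_W$, which is not a multiple of $\eta_W$ because $A$ is not scalar. By rank rigidity, $W$ can be identified with some $\fp$ and $M_W$ with an orbit $L\cdot a$. Now $\fl$ acts faithfully by Killing fields on a manifold of dimension $k$, and $\dim\fa$ is at most the number of positive roots. Therefore
\[
\dim W=\dim\fp\le2\dim\fl\le k(k+1).
\]
Hence $V$ is finite-dimensional and eventually equals $W$. Let $t(x)\in V$ be $\log f(x;\cdot)$ minus its mean. These vectors span $V$, and $f\simeq\exp\langle t,\eta_V\rangle$ is spectral.
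\end{proof}

\section{Examples}\label{sec:ex}

In the first three examples, $f$ and $g$ denote continuous, strictly positive probability densities, together with the families they generate.

\subsection{Multivariate location families and mixtures}

Let $G=\Theta=\X=\R^d$, and suppose that $f$ tends to $0$ at infinity. Every sample is proper, and (A2) holds because a density cannot be periodic. Corollary \ref{cor:product}, evaluated at $x=0$, gives the following.

\begin{corollary}
The densities $f$ and $g$ have the same MLE of location if and only if, for some decomposition $\R^d=E_1\oplus\dots\oplus E_r$,
\[
f(y)=\prod_if_i(y_i),\qquad g(y)=c\prod_if_i(y_i)^{\lambda_i},\qquad\lambda_i>0 .
\]
\end{corollary}

For $d=1$ this says that $g=cf^\lambda$. It covers the Student and Laplace laws, nowhere differentiable densities, and every mixture that is continuous, positive and vanishes at infinity. For $d\ge2$, independent components are the only obstruction. By Maxwell's theorem, a non-Gaussian elliptical law has none.

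\subsection{Location--scale and scatter families}

Once a scale is estimated, even the power is determined.

\begin{corollary}
Suppose that $f(y)\le C(1+|y|)^{-d-\varepsilon}$ on $\R^d$ for some $\varepsilon>0$. Then $g=f$ in each of the following cases:
\begin{enumerate}
\item[\textup{(a)}] the families $\sigma^{-d}f((x-\mu)/\sigma)$ and $\sigma^{-d}g((x-\mu)/\sigma)$ have the same MLE of $(\mu,\sigma)\in\R^d\times(0,\infty)$;
\item[\textup{(b)}] $f$ and $g$ are spherical, and the families $|\Sigma|^{-1/2}f(\Sigma^{-1/2}x)$ and $|\Sigma|^{-1/2}g(\Sigma^{-1/2}x)$ have the same MLE of the positive definite matrix $\Sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
We check (A3) by a counting argument in the spirit of \cite{KT}. In (a), take $N$ distinct points. For every $\mu$, all but one of them satisfy $|x_i-\mu|\ge\delta(1+|\mu|)$, with $\delta>0$ independent of $\mu$. The likelihood is therefore at most
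\[
C'\sigma^{(N-1)\varepsilon-d}(1+\sigma+|\mu|)^{-(N-1)(d+\varepsilon)},
\]
so the sample is proper once $(N-1)\varepsilon>d$.

In (b), take $N$ points, any $d$ of which are linearly independent. Let $w_1\ge\dots\ge w_d$ be the eigenvalues of $\Sigma^{-1/2}$. All but $d-1$ points satisfy $|\Sigma^{-1/2}x_i|\ge\delta w_1$. With or without one further arbitrary point, the likelihood is at most
\[
C'(w_1\cdots w_d)^n(1+w_1)^{-(N-d+1)(d+\varepsilon)},\qquad n\in\{N,N+1\}.
\]
Both samples are proper once $(N-d+1)\varepsilon>d^2$.

Now take $A$ from Theorem \ref{thm:score}. In (a), some eigenvector of $A_o$ is not a translation, so it generates the dilations about some point $c$. In (b), the dilations about $c=0$ give an eigenvector, because they span the tangent vectors fixed by $SO(d)$. Let $\lambda$ be the eigenvalue and put $\varphi=\log g-\lambda\log f$. Since $\tilde\ell_x-\lambda\ell_x$ is constant along the corresponding curve,
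\[
\varphi\bigl(c+(x-c)/\sigma\bigr)-(1-\lambda)\,d\log\sigma=\varphi(x)\qquad\text{for all }x\text{ and all }\sigma>0.
\]
Taking $x=c$ gives $\lambda=1$. Letting $\sigma\to\infty$ then shows that $\varphi$ is constant, so $g=f$.
\end{proof}

\subsection{The Bingham distribution}

Let $f$ be a nonconstant density on the sphere of $\R^3$, and let $K\subset G=SO(3)$ be its symmetry group. The parameter $\theta\in G/K$ is the orientation of $f$.

\begin{corollary}
Let $g$ have the same symmetry group as $f$. Then $f$ and $g$ have the same MLE of orientation if and only if either $g=cf^\lambda$ with $\lambda>0$, or both are Bingham densities with three distinct eigenvalues and the same ordered axes.
\end{corollary}

\begin{proof}
The space $\Theta$ has dimension at most $3$ and finite fundamental group. It has no circle factor, so $f$ is not decomposable. By Theorem \ref{thm:compact}, it remains to consider spectral $f$ with $\dim C(a)\ge2$.

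We have $k=\sum_{\alpha(a)>0}\dim\fp_\alpha\le3$, and at least two simple roots are nonzero at $a$. For an irreducible root system this forces type $A_2$ with multiplicities one, so $k=3$ and $\dim\fp=5$. The orbit is full, so $G$ fixes no nonzero vector of $\fp$. Hence $\fp$ is the irreducible representation of $SO(3)$ of dimension $5$. Since $t$ is equivariant, $\log f$ is a constant plus a spherical harmonic of degree $2$. So $f$ is a Bingham density, and its eigenvalues are distinct because $k=3$. Theorem \ref{thm:compact}(b) gives its class.
\end{proof}

\subsection{A family generated by planar motions}

For noncompact groups, the two terms of \eqref{eq:structure} can involve the same parameter. Let $\theta=(\mu,\phi)$ be a rigid motion of the plane, with rotated frame $(e_\phi,e_\phi^\perp)$. Observe a point $x$ and an angle $y$, with density proportional to
\[
p(y-\phi)\exp\bigl(-a_1\langle x-\mu,e_\phi\rangle^2-a_2\langle x-\mu,e_\phi^\perp\rangle^2\bigr).
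\]
Here $a_1>a_2>0$, and $p$ is any positive continuous circular density without rotational symmetry.

Adding $c>0$ to both $a_1$ and $a_2$ leaves the MLE unchanged. Indeed, $\hat\mu=\bar x$ for every $\phi$, and the added term does not involve $\phi$. The eigenvalues of $A$ are $1+c/a_2$, $1+c/a_1$ and $1$, and $D$ is tangent to the translations. The factor $p$ belongs to the first term of \eqref{eq:structure}, and the Gaussian factor to the second.

\section{Discussion and open problems}\label{sec:disc}

In a group family, the MLE determines the likelihood up to finitely many constants. These are tempering exponents, except where an exponential family is present. Three questions remain open.

First, for noncompact $G$, Theorem \ref{thm:structure} reduces the exceptions to finite-dimensional pairs $(\eta,\tilde\eta)$ but does not list them. A list would require an analogue of rank rigidity for representations without an invariant inner product. The last example shows that the alternative of Theorem \ref{thm:compact} would have to be modified.

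Second, Proposition \ref{prop:finite} shows that the MNSS is finite for smooth compact models, but we have not computed it. It would be interesting to find a multi-parameter counterpart of the exact formula of \cite{DLS}.

Finally, our arguments use the connectedness of $G$ and the positivity of the likelihood. Discrete parameter groups and supports that depend on the parameter are not covered.

\end{document}
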